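\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\title{\bf Energy Flux and Entanglement Entropy\\ at Finite Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relation between energy flux and entanglement entropy in unitary 2D CFTs at any finite $c>1$. We show that the holomorphic entropy splits exactly into a term linear in the state and the entropy of one free boson. This gives a flux--entropy relation for generic states, and a converse to the quantum null energy condition. For primary states of weight $h\geq(c-1)/24$ we bound the holomorphic entropy from both sides. We find its exact growth at large weight and at late times, and in both limits $c$ is replaced by $c-1$. It follows that in every such CFT heavy primaries have less than the thermal entropy density, and that the entropy created by a local operator grows no faster than $\frac{c-1}{6}\log t$.
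\end{abstract}

\tableofcontents

\section{Introduction}
A conformal collider experiment \cite{HM} excites a CFT with a local operator and records the energy that reaches a calorimeter. In two dimensions one can ask how much this record knows about entanglement. Vaknin \cite{Vaknin} proposed that the flux and the holomorphic part $S$ of the entanglement entropy (EE) of an interval obey
\begin{equation}\label{ansatz}
\vev{T}=S''+\frac{6}{c}S'^2\quad,
\end{equation}
a relation found earlier for Hawking radiation in \cite{BS}. Here $T$ is $2\pi$ times the right-moving flux at one endpoint (its sign is opposite to that of \cite{Vaknin}), and the primes move this endpoint. The relation was checked for conformal transforms of the vacuum and, through holography, for primary states at large $c$. Generic states, and primary states at finite $c$, were left open.

For generic states one has the quantum null energy condition (QNEC), which replaces the equality in \eqref{ansatz} by $\geq$ \cite{Wall,CF,Faulkner}. It is saturated by Ba\~nados geometries, and bulk matter can make it strict \cite{KKL,Ecker}. For primary states the EE is known in holographic theories at leading order in $c$ \cite{ABGH,SY} and in a short interval expansion \cite{HLZ}. For very heavy primaries, the diagonal approximation of \cite{CDTW} ties it to the density of primaries, which grows as if the central charge were $c-1$. After a local excitation the EE tends to a constant in rational theories \cite{HNTW} and grows as $\frac c6\log t$ in holographic ones \cite{NNT,ABGH,KM}. The holographic growth was conjectured in \cite{CKTW} to be the fastest possible.

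In this paper we work at any finite $c>1$, without holography, replicas or a thermalization hypothesis. We show that $S=A+S_1$, where $A$ is linear in the state and $S_1$ is the entropy of a free boson, and that \eqref{ansatz} is replaced by
\begin{equation}\label{intro}
\vev{T}=A''+\frac{6}{c-1}A'^2+\mathcal T_1\quad,
\end{equation}
with $\mathcal T_1$ the flux carried by the fluctuations of the boson. This sharpens the QNEC for $S$. It also gives a converse: any smooth flux and entropy profiles that obey the QNEC strictly on a closed segment occur in some state. We then prove that a primary on the unit circle, restricted to an arc of length $\ell$, has
\begin{equation}\label{intro2}
S\sim\ell\sqrt{\frac{(c-1)h}{6}}\quad(h\to\infty)\quad,\qquad
\Delta S\sim\frac{c-1}{6}\log\frac{1}{2\pi-\ell}\quad\left(\ell\to2\pi,\ h\geq\frac{c-1}{24}\right)\quad.
\end{equation}
The solution of \eqref{ansatz} has $c$ in place of $c-1$ in both limits, so at finite $c$ it fails at leading order. Both limits give upper bounds on the total EE in every CFT, and the second proves a stronger form of the conjecture of \cite{CKTW}.

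The free field representation that we use goes back, in this setting, to \cite{BSM}, and is the quantum Miura transformation of \cite{BLZ}. The shift $c\to c-1$ is familiar from Virasoro characters and fusion \cite{CGMP}. The split of $S$ has the form of the holographic split into an area and a bulk entropy \cite{FLM}. A different Virasoro origin for the area at large $c$ was proposed in \cite{Lin}.

The plan is the following. Section \ref{setup} defines the entropies and lists the standard facts that we use. In section \ref{current} we find the free boson, and in section \ref{flux} we derive \eqref{intro} and the converse to the QNEC. Sections \ref{primary} and \ref{cone} treat primary states and local excitations. Two technical estimates are left to the appendices.

\section{Entanglement Entropy of the Energy Momentum Tensor}\label{setup}
We consider a unitary CFT with $c=\bar c>1$ and a light-ray coordinate $x$, and write $X(u)=\int uX\,dx$ for a smeared field. Let $\V(I)$ be the von Neumann algebra generated by $T$ in the interval $I=(a,b)$. It contains everything that calorimeters placed in $I$ can measure. Every state $\varphi$ of the CFT is normal on it \cite{BSM,Weiner}. We denote the relative entropy on $\V(I)$ by $D_I$, and recall that it is non-negative and decreases under restriction to a subalgebra \cite{OP}.

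Let $\omega_f$ be the state that is the vacuum in the coordinate $f(x)$, where $f'>0$, and let $\omega$ be the one with $f(x)=x$. The flux, entropy and modular Hamiltonian $T(w_f)$ of $\omega_f$ are given by \cite{HLW,CT}
\begin{equation}
\begin{split}
\vev{T}_f=-\frac{c}{12}\{f,x\}\quad,\qquad S_f=\frac c6\log\frac{f(b)-f(a)}{\sqrt{f'(a)f'(b)}}\quad,\\
w_f(x)=\frac{(f(x)-f(a))(f(b)-f(x))}{f'(x)\,(f(b)-f(a))}\quad,
\end{split}
\end{equation}
where we dropped the cutoff constant. We write $w$ for the weight of $\omega$. Following \cite{Casini}, we define the holomorphic EE of $\varphi$ by the first law together with its exact remainder,
\begin{equation}\label{first}
S=S_f+\int_I w_f\left(\vev{T}-\vev{T}_f\right)dx-D_I(\varphi\|\omega_f)\quad.
\end{equation}
We will use the standard fact that the right hand side does not depend on $f$. Indeed $w_f-w$ vanishes quadratically at the endpoints, so $D_I(\varphi\|\omega_f)-D_I(\varphi\|\omega)$ is the expectation value of the operator $T(w_f-w)$ plus a constant. The constant is fixed by the case $\varphi=\omega_f$, computed in \cite{Hollands}. We write $\Delta S$ for the excess over the vacuum of the CFT, which does not depend on the coordinate.

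The total EE is given by the same formula, with both chiralities and with the relative entropy of all the operators in the region. The vacuum is a product state for $T$ and $\bar T$, so monotonicity and superadditivity of the relative entropy give
\begin{equation}\label{total}
\Delta S^{tot}\leq\Delta S+\Delta\bar S\quad.
\end{equation}
If the state is a superposition of holomorphic descendants of the unit operator, then $\Delta S^{tot}=\Delta S$. To see this, note that $\V(I)$ is invariant under the vacuum modular flow, so there is a conditional expectation onto it \cite{Takesaki}. It preserves both the vacuum and the state, hence the two relative entropies are equal.

We will also need the free current,
\begin{equation}
\vev{J(x)J(y)}_\omega=-\frac{1}{(x-y-i0)^2}=\int_0^\infty p\,e^{-ip(x-y)}dp\quad.
\end{equation}
We denote its algebra by $\B(I)$. Its entropy $S_1$ obeys \eqref{first} with $c=1$ and with $\frac12\no{J^2}$ in place of $T$. A displacement $J\to J+m(x)$ by a real function leaves $S_1$ unchanged \cite{Longo}. Displacing by $-m$, using positivity of the relative entropy and letting $m\to\vev J$, we find that on $\B(I)$
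\begin{equation}\label{mean}
D(\varphi\|\omega)\geq\frac12\int_I w\,\vev{J}^2dx\quad.
\end{equation}

\section{A Free Current in the Vacuum Family}\label{current}
On the Fock space of $J$, with vacuum vector $\Omega$, consider the field
\begin{equation}\label{miura}
T=\frac12\no{J^2}+\kappa J'\quad,\qquad \kappa=\sqrt{\frac{c-1}{12}}\quad.
\end{equation}
Its correlators are those of the Virasoro vacuum at central charge $c$, and it generates a subalgebra of $\B(I)$ \cite{BSM,Tanimoto}. The conformal transformations that it generates act as
\begin{equation}\label{trans}
J(x)\to f'(x)J(f(x))-\kappa\frac{f''(x)}{f'(x)}\quad.
\end{equation}
We need somewhat more than this, namely that the descendants of $\Omega$ are dense in the Fock space and that on half-lines
\begin{equation}\label{half}
\V(a,\infty)=\B(a,\infty)\quad,\qquad \V(-\infty,a)=\B(-\infty,a)\quad.
\end{equation}
We include a proof.

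Let $\Pi$ project on the closed subspace that $T$ generates from $\Omega$. It commutes with $T$, with translations and with dilations. For ${\rm Im}\,y>0$ set $\xi(y)=(1-\Pi)J(y)\Omega$. By covariance $\vev{\xi(y')|\xi(y)}$ is proportional to $(\bar y'-y)^{-2}$. The commutator of $T$ with $J$ is that of a weight one primary up to a c-number, and the c-number drops out since $(1-\Pi)\Omega=0$. Splitting $T$ into its creation and annihilation parts, we see that $\vev{\xi(y')|T\cdots T|\xi(y)}$ obeys the Ward identities of a weight one primary. Now pass to the coordinate $z=(x-i)/(x+i)$, in which the bra $\xi=\xi(i)$ sits at infinity. The Ward identities say that $\xi$ is orthogonal to all the proper Virasoro descendants of the current at $z=0$. By construction it is also orthogonal to the family of the unit operator.

According to \eqref{trans} the current in the new coordinate is
\begin{equation}
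\hat J(z)=\alpha(z)-\frac{2\kappa}{1-z}\quad,\qquad \alpha(z)=\frac{dx}{dz}J(x)\quad.
\end{equation}
The creation part of $\alpha(z)$ is $\sum_{n\geq1}z^{n-1}\alpha_{-n}$, with $[\alpha_m,\alpha_{-n}]=n\delta_{mn}$. Normal ordered polynomials in $\hat J(0)$ and its derivatives are graded by level, with character $Z=\prod_n(1-q^n)^{-1}$. By the Kac determinant \cite{KR}, at $c>1$ the family of the unit operator has character $(1-q)Z$ and the weight one Verma module is irreducible. Modulo the family of the unit operator, $\hat J(0)$ therefore generates a module with character $qZ$. The two families together span all the polynomials, and so $\xi$ is orthogonal to every level except the first.

Keeping only the level one part of $\no{\alpha(0)\alpha(z)}$ we get
\begin{equation}
\vev{\xi|\no{\alpha(0)\alpha(z)}\,\Omega}=2\kappa\left(1+\frac{1}{1-z}\right)\vev{\xi|\hat J(0)\Omega}\quad,\qquad \vev{\xi|\hat J(0)\Omega}=2i\|\xi\|^2\quad.
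\end{equation}
The vectors $\alpha_{-1}\alpha_{-n}\Omega$ with $n\geq2$ are orthogonal and have squared norm $n$. Bessel's inequality gives
\begin{equation}
\|\xi\|^2\geq16\kappa^2\|\xi\|^4\sum_{n\geq2}\frac1n\quad,
\end{equation}
which forces $\xi=0$. Both families then lie in the range of $\Pi$, so $\Pi=1$.

Finally, dilations about $a$ form the modular group of $\B(a,\infty)$ and preserve $\V(a,\infty)$. By the Reeh--Schlieder theorem $\Omega$ is cyclic for $\V(a,\infty)$. A modular invariant subalgebra for which $\Omega$ is cyclic is the whole algebra \cite{Takesaki}. The same holds on the left, and this proves \eqref{half}.

A finite interval $(a,b)$ is sent to a half-line by the M\"obius map $f=1/(b-x)$. Using \eqref{trans} we conclude that $\V(a,b)$ is the algebra of an ordinary free current $j$, for which $\omega$ is the Fock vacuum, and that \eqref{miura} holds with
\begin{equation}\label{Jb}
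J=j-\frac{2\kappa}{b-x}\quad,\qquad T=\frac12\no{j^2}+\kappa j'-\frac{2\kappa j}{b-x}\quad.
\end{equation}
This current depends on $b$ but not on $a$. It is built non-locally from $T$, so it is present in every CFT with $c>1$.

\section{Flux to EE at Finite $c$}\label{flux}
We call a state regular if all moments of $L_0$ are finite, and if $D_I(\varphi\|\omega)$ is finite and vanishes as a positive power of the length as $I$ shrinks. The normal ordered correlators of $j$ are then smooth for $x<b$ (see Appendix \ref{smooth}). Near $b$, equation \eqref{mean} and the Cauchy--Schwarz inequality give
\begin{equation}\label{dyadic}
\int_{b-2\lambda}^{b-\lambda}|\vev{j}|\,dx\leq2\sqrt{D_{(b-4\lambda,b)}(\varphi\|\omega)}\quad.
\end{equation}
Summing over dyadic $\lambda$ we see that $\vev{j}$ is integrable. Against a weight that vanishes linearly at $b$ we may therefore integrate $\vev{j'}$ by parts, using a smooth cutoff which is removed at the end.

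Now write \eqref{first} with $f(x)=x$, once for $T$ and once for $j$. The algebras are the same, so the relative entropies cancel in the difference. Since $w'+2w/(b-x)=1$, equation \eqref{Jb} gives
\begin{equation}\label{split}
S=A+S_1\quad,\qquad A=\frac{c-1}{6}\log(b-a)-\kappa\int_a^b\vev{j}\,dx\quad.
\end{equation}
Differentiating with respect to $a$ we find $A'=\kappa\vev{J(a)}$. The expectation value of \eqref{miura} is then the relation announced above,
\begin{equation}\label{exact}
\vev{T}=A''+\frac{6}{c-1}A'^2+\mathcal T_1\quad,\qquad \mathcal T_1=\frac12\vev{\no{j^2}}-\frac12\vev{j}^2\quad.
\end{equation}
It is exact in every regular state.

The QNEC states that the relative entropy of any normal state to the vacuum on $(x,\infty)$ is convex in $x$ \cite{CF,Faulkner}. Imposed in every conformal frame, it is \eqref{ansatz} with $\geq$, in the sense of distributions \cite{Wall}. We apply it to $j$ after displacing its mean to zero near $a$, and get $\mathcal T_1\geq S_1''+6S_1'^2$. We also have the identity
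\begin{equation}\label{square}
\frac{6}{c-1}A'^2+6S_1'^2=\frac6cS'^2+\frac{6}{c(c-1)}\left(cA'-(c-1)S'\right)^2\quad.
\end{equation}
Therefore
\begin{equation}\label{strong}
\vev{T}-S''-\frac6cS'^2\geq\frac{6}{c(c-1)}\left(c\kappa\vev{J}-(c-1)S'\right)^2\quad.
\end{equation}
In particular \eqref{ansatz} can hold only if $A'$ and $S_1'$ are in the ratio $(c-1):1$, as they are for conformal transforms of the vacuum.

Other descendants of the unit operator need not keep this ratio, and this leads to a converse to the QNEC. Let $\mathcal T$, $\mathcal S$ and $r$ be smooth real functions on a closed segment, with
\begin{equation}\label{data}
\mathcal T-\mathcal S''-\frac6c\mathcal S'^2=r^2\quad.
\end{equation}
This includes every smooth pair that obeys the QNEC strictly. We claim that {\it every CFT with $c>1$ has a pure state of finite energy such that, for all $x$ in the segment, the flux is $\mathcal T(x)$ and the half-line $(x,\infty)$ has $\Delta S^{tot}=\mathcal S(x)$.}

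To construct the state, choose $S_1$ and $A=\mathcal S-S_1$ with
\begin{equation}
S_1'=\frac1c\left(\mathcal S'-\sqrt{\frac{c(c-1)}{6}}\;r\right)\quad,
\end{equation}
so that the last term of \eqref{square} is $r^2$. Extend both to smooth functions of compact support, with $\int(e^{-12S_1}-1)dx=0$. Then $g'=e^{-12S_1}$ defines a diffeomorphism of the line with compact support. The transformation
\begin{equation}
J(x)\to g'(x)J(g(x))+\frac{A'(x)}{\kappa}
\end{equation}
is implemented by a unitary on the Fock space, made of a conformal transformation generated by $\frac12\no{J^2}$ and a Weyl operator. Acting with it on $\Omega$ gives a vector which, by section \ref{current}, is a superposition of descendants of the unit operator. It therefore belongs to every CFT with central charge $c$.

The flux in this state is
\begin{equation}
\vev T=A''+\frac{6}{c-1}A'^2-\frac{1}{12}\{g,x\}=A''+\frac{6}{c-1}A'^2+S_1''+6S_1'^2\quad,
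\end{equation}
which equals $\mathcal T$ on the segment by \eqref{square} and \eqref{data}. The excess entropy of the boson on $(x,\infty)$ is $-\frac1{12}\log g'(x)=S_1(x)$. By \eqref{half}, $\Delta S$ differs from it by $\kappa\int_x^\infty(y-x)\vev{J'}dy=A(x)$. Hence $\Delta S^{tot}=\Delta S=\mathcal S$, as claimed.

We conclude that the flux does not determine the EE even within the vacuum family. No local inequality stronger than the QNEC can hold between these two profiles alone.

\section{Entanglement Entropy for Primary States}\label{primary}
We now take $x$ to be the angle on the unit circle and $I$ an arc of length $\ell<2\pi$. An eigenstate of $L_0$ with eigenvalue $h$ has $\vev T=h-\frac{c}{24}$. Choosing $\omega_f$ in \eqref{first} to have the same flux, positivity of the relative entropy gives
\begin{equation}\label{upper}
S\leq S_B=\frac c6\log\frac{\sinh k_0\ell}{k_0}\quad,\qquad k_0^2=\frac{6h}{c}-\frac14\quad,
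\end{equation}
where $k_0$ may be imaginary. This is the solution of \eqref{ansatz} that was taken from holography in \cite{Vaknin}. It is an upper bound at every $c$.

For a primary with $h\geq\frac{c-1}{24}$ we claim the lower bound
\begin{equation}\label{lower}
S\geq\frac{c-1}{6}\log\frac{\sinh k\ell}{k}+\frac16\log\left(2\sin\frac\ell2\right)\quad,\qquad k^2=\frac{6h}{c-1}-\frac14\quad.
\end{equation}
Such a primary can be realized through \eqref{miura} by the ground state of a periodic free current with mean $2\kappa k$ \cite{KR,Carpi}. This is not the current of \eqref{Jb}, and all we know is that $\V(I)\subset\B(I)$. Take $f=-e^{-2kx}$, or $f=x$ if $k=0$. By \eqref{trans}, $\omega_f$ is the restriction to $\V(I)$ of a thermal state of the current with the same mean $2\kappa k$. We bound $D_I(\varphi\|\omega_f)$ by the relative entropy on $\B(I)$, remove the common mean, and evaluate the result by \eqref{first} at $c=1$:
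\begin{equation}
D_I(\varphi\|\omega_f)\leq\frac16\log\frac{\sinh k\ell}{k}-\frac16\log\left(2\sin\frac\ell2\right)-\left(\frac{k^2}{6}+\frac1{24}\right)\int_Iw_f\,dx\quad.
\end{equation}
At central charge $c$ we have $\vev T-\vev T_f=-\frac{k^2}{6}-\frac1{24}$ as well. The integrals therefore cancel in \eqref{first}, and \eqref{lower} follows.

Since $k^2\geq k_0^2$, the two bounds imply
\begin{equation}\label{relative}
\left(1-\frac1c\right)\Delta S_B\leq\Delta S\leq\Delta S_B\quad,
\end{equation}
for all $\ell$ and all $h\geq\frac{c-1}{24}$. We will now show that at large weight it is the lower bound \eqref{lower} which is exact:
\begin{equation}\label{heavy}
\lim_{h\to\infty}\frac{S}{\sqrt h}=\ell\sqrt{\frac{c-1}{6}}\quad.
\end{equation}

We measure lengths in units of $1/k$, which changes $S$ only by $\frac c6\log k$. The interval has length $L=k\ell$ and the flux tends to $2\kappa^2$. In view of \eqref{lower} it remains to prove $S\leq2\kappa^2L+o(L)$. From here on $j$ and $J$ are the currents of \eqref{Jb}. By \eqref{first} and \eqref{lower}, the relative entropy to $\omega$ is finite, and on intervals of length $\lambda\leq4$ it is $O(\lambda^4)$ uniformly in $k\geq 1$. Hence the state is regular and \eqref{split} applies. By \eqref{dyadic}, $\int_{b-1}^b|\vev j|$ stays bounded. We proceed in three steps.

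\begin{itemize}
\item {\bf Two calorimeters}\\
The periodic realization shows that the smeared correlators of $T$ are translation invariant and converge as $k\to\infty$. By Appendix \ref{smooth}, the normal ordered correlators of $J$ and all their derivatives are then locally bounded, uniformly in $k$ and in the position $x\in[a,b-1]$. We average them over positions in $(a+\sqrt L,b-\sqrt L)$. Any sequence of weights has a subsequence on which these averages converge, and it suffices to work with it. The limit $\vev{\cdot}_\infty$ is positive and translation invariant, so its two point functions are of the form $\int e^{-ipx}$ against measures. Write
\begin{equation}
\vev{\no{J(x)J(0)}}_\infty=\int e^{-ipx}d\mu(p)\quad.
\end{equation}
The measure $\mu$ is even. For $p\leq0$ it equals the measure of $\vev{J(x)J(0)}_\infty$, so it is positive. By \eqref{miura} its total mass is $4\kappa^2$.

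A primary is annihilated by the $L_n$ with $n>0$, so the measure of $\vev{T(x)T(0)}_\infty$ vanishes for $p<0$. At these frequencies we may therefore replace $\frac12\no{J^2}$ by $-\kappa J'$ in any two point function. Consider the even function
\begin{equation}
R(x)=\frac12\vev{\no{J(x)^2J'(0)}}_\infty+\frac12\vev{\no{J'(x)J(0)^2}}_\infty\quad.
\end{equation}
It differs from the sum of the two mixed correlators of $\frac12\no{J^2}$ and $J'$ by vacuum contractions, which contain only $p>0$. Its measure is thus $-2\kappa p^2d\mu$ for $p<0$, and by evenness also for $p>0$. It has no atom at $p=0$ because of the derivative. Hence
\begin{equation}
-2\kappa\int p^2d\mu=R(0)=\frac13\partial_x\vev{\no{J(x)^3}}_\infty=0\quad.
\end{equation}
All of $\mu$ sits at $p=0$, and we obtain
\begin{equation}\label{zero}
\vev{\no{J(x)J(0)}}_\infty=4\kappa^2\quad,\qquad|\vev J_\infty|\leq2\kappa\quad.
\end{equation}

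\item {\bf The linear term}\\
By \eqref{split} and \eqref{zero}, $A/L$ tends to $-\kappa\vev J_\infty\leq2\kappa^2$.

\item {\bf The entropy of the boson}\\
We use \eqref{first} for $j$, with the thermal reference state $g=e^{x/B}$ at fixed $B$. Its flux is $1/24B^2$, and $w_g$ approaches $B$ exponentially away from the endpoints. By \eqref{Jb},
\begin{equation}
\frac12\int w_g\vev{\no{j^2}}=\int w_g\vev T+\kappa\int\left(w_g'+\frac{2w_g}{b-x}\right)\vev j=2\kappa^2BL+o(L)\quad.
\end{equation}
Therefore
\begin{equation}\label{S1}
S_1=\frac{L}{24B}+2\kappa^2BL-D+o(L)\quad,
\end{equation}
where $D$ is the relative entropy to the thermal boson.

To bound $D$, fix a small $\eta>0$ and divide $(a+\sqrt L,b-\sqrt L)$ into cells of length $M$. In each cell take a translate $u_i$ of a smooth real function with $\int u^2=1$, $(\int u)^2\geq(1-\eta)M$ and $\|u'\|\leq C_\eta/M$. The $j(u_i)$ commute, so we may restrict to the algebra that they generate and use the classical Gibbs inequality,
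\begin{equation}
D\geq\vev X-\log\vev{e^X}_g\quad,\qquad X=\frac{(1-\eta)B}{2}\sum_ij(u_i)^2\quad.
\end{equation}
In the thermal state the $j(u_i)$ are Gaussian. For any real combination $v$ of the $u_i$,
\begin{equation}
\vev{j(v)^2}_g=\int\frac{dp}{2\pi}\,\pi p\coth(\pi Bp)\,|\hat v(p)|^2\leq\left(\frac1B+\frac{\pi C_\eta}{M}\right)\|v\|^2\quad.
\end{equation}
For large $M$ the Gaussian integral then gives $\log\vev{e^X}_g\leq\frac{L}{2M}\log\frac2\eta$. On the other hand, averaging over the offset of the cells and using \eqref{zero}, we get $\vev X\geq2\kappa^2(1-\eta)^2BL-o(L)$. Inserting both in \eqref{S1},
\begin{equation}
\limsup\frac{S_1}{L}\leq\frac{1}{24B}+4\kappa^2\eta B+\frac{1}{2M}\log\frac2\eta\quad.
\end{equation}
We send $M\to\infty$, then $\eta\to0$, and then $B\to\infty$, and find $S_1\leq o(L)$.
\end{itemize}

This proves \eqref{heavy}. Together with \eqref{total} it shows that in any CFT with $c>1$, every Virasoro primary with $h,\bar h\to\infty$ obeys
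\begin{equation}\label{subthermal}
\Delta S^{tot}\leq\ell\sqrt{\frac{c-1}{6}}\left(\sqrt h+\sqrt{\bar h}\right)(1+o(1))\quad.
\end{equation}
Its entropy density is at most $\sqrt{1-1/c}$ times that of the thermal state with the same flux.

\section{Inside the Light-Cone}\label{cone}
We return to the experiment of \cite{Vaknin}. A quasi-primary operator is inserted at the origin with smearing parameter $\epsilon$, and we observe the subsystem $(x_1,x_2)$, with $x_1>0$, at time $t>0$. The map $x=\epsilon\tan\frac\theta2$ turns the state into an eigenstate of $L_0$ and $\bar L_0$ on the circle. The holomorphic projection of the subsystem is an arc of length
\begin{equation}
\ell=2\arctan\frac{x_2-t}{\epsilon}+2\arctan\frac{t-x_1}{\epsilon}\quad.
\end{equation}
The anti-holomorphic arc has length $O(\epsilon)$, so $\Delta\bar S\leq O(\epsilon^2)$ by \eqref{upper}. On the light-cone itself $\ell\to\pi$, and \eqref{upper} bounds the EE from above uniformly in $\epsilon$, although the flux diverges. Inside the light-cone $\ell\to2\pi$. We will show that in this limit every eigenstate of $L_0$ obeys
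\begin{equation}\label{late}
\Delta S\leq\left(\frac{c-1}{6}+o(1)\right)\log\frac{1}{2\pi-\ell}\quad.
\end{equation}
By \eqref{lower} this is an equality for primaries with $h\geq\frac{c-1}{24}$.

Choose a line coordinate $x$ in which the small complement of the arc is $(-\delta,\delta)$, with $2\delta\sim2\pi-\ell$. The arc $I$ is $|x|>\delta$ together with the point at infinity. As a reference we take the vacuum with its two halves pulled apart: $f$ is smooth and increasing on each half-line, with $f(x)=x\pm1$ for $0<\pm x\leq1$ and $f(x)=x$ for $|x|\geq3$. On $I$ it agrees with a diffeomorphism of compact support. The weight is $w_f=(f(x)^2-f(\delta)^2)/2f(\delta)f'(x)$ and the flux decays as $x^{-4}$, so the integral in \eqref{first} stays bounded. Hence
\begin{equation}\label{cut}
\Delta S=\frac c6\log\frac1\delta-D_I(\varphi\|\omega_f)+O(1)\quad.
\end{equation}
By \eqref{half}, $\V(I)$ contains the free current $J$ on both half-lines. In $\omega_f$ the two sides of the gap are almost uncorrelated. We will see that in $\varphi$ they are entangled as in the vacuum, and that this makes $D_I$ large.

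Since $J$ is non-local in $T$, the second statement needs an argument. Let $Z_\lambda$ be the operator $Z$ dilated towards the origin by a factor $\lambda\to0$. If $Z$ belongs to $\V(0,\infty)$, $\V(-\infty,0)$ or $\V(-R,R)$, then $Z_\lambda$ stays in the same algebra and $Z_\lambda\Omega\to\omega(Z)\Omega$ weakly. The vector $\Omega$ is separating for each of these algebras and $\varphi$ is normal on each, so $\varphi(Z_\lambda)\to\omega(Z)$.

Now let $X$ and $Y$ be Weyl operators of $J$ on the right and on the left. By the Kaplansky density theorem we can approximate them strongly, together with their adjoints, by contractions $X'\in\V(0,R)$ and $Y'\in\V(-R,0)$. With $E=X-X'$ and $F=Y-Y'$,
\begin{equation}
|\varphi(X_\lambda Y_\lambda)-\varphi(X'_\lambda Y'_\lambda)|\leq\varphi\big((EE^\dagger)_\lambda\big)^{1/2}+\varphi\big((F^\dagger F)_\lambda\big)^{1/2}\quad.
\end{equation}
As $\lambda\to0$ the right hand side tends to its vacuum value, which can be made arbitrarily small. Therefore $\varphi(X_\lambda Y_\lambda)\to\omega(XY)$. The dilated correlators of $T$ are bounded, since they are rational functions that tend to those of the vacuum. By Appendix \ref{smooth} the dilated moments of $J$ are bounded too. It follows that the one and two point functions of $J$ tend to those of the vacuum.

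In the coordinate $\tau=\log|x|$, the currents $J_\pm(\tau)=e^\tau J(\pm e^\tau)$ have vacuum correlators
\begin{equation}\label{tfd}
\vev{J_\pm(\tau)J_\pm(0)}=\int\frac{p\,e^{\mp ip\tau}}{1-e^{-2\pi p}}dp\quad,\qquad
\vev{J_+(\tau)J_-(0)}=-\int\frac{p\,e^{-ip\tau}}{2\sinh\pi p}dp\quad.
\end{equation}
This is a thermofield double. The modes of frequency $p>0$ on the two sides form a pure state, and each has occupation number $n_p=(e^{2\pi p}-1)^{-1}$ and entropy $s(p)=(n_p+1)\log(n_p+1)-n_p\log n_p$. In the reference state, for $\tau,\tau'<0$, the mean of the current vanishes and the first correlator is unchanged, while the second is $O(e^{\tau+\tau'})$. Each pair of modes thus contributes $2s(p)$ to the relative entropy. In Appendix \ref{packets} we count these pairs using wave packets in $\log\delta<\tau<0$, and obtain
\begin{equation}\label{count}
\liminf_{\delta\to0}\frac{D_I(\varphi\|\omega_f)}{\log(1/\delta)}\geq2\int_0^\infty\frac{dp}{2\pi}\,s(p)=\frac16\quad.
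\end{equation}
Together with \eqref{cut} this proves \eqref{late}.

Using \eqref{total}, we conclude that for $x_1<t<x_2$ and $\epsilon\to0$,
\begin{equation}\label{quench}
\Delta S^{tot}\leq\left(\frac{c-1}{6}+o(1)\right)\log\frac{(t-x_1)(x_2-t)}{\epsilon\,(x_2-x_1)}\quad.
\end{equation}
For a half-line the same argument applies at fixed $\epsilon$ and $t\to\infty$, and the logarithm becomes $\log(t/\epsilon)$. No quasi-primary operator in a CFT with finite $c>1$ attains the holographic coefficient $c/6$.

\section{Summary and Outlook}
We have studied how the energy flux constrains the EE in unitary CFTs at finite $c>1$. Our results are the following:
\begin{itemize}
\item In every regular state the holomorphic EE splits as in \eqref{split}, and the flux obeys the exact relation \eqref{exact}. This adds the positive term \eqref{strong} to the QNEC.
\item On a closed segment, all smooth flux and entropy profiles that obey the QNEC strictly are realized by superpositions of descendants of the unit operator.
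\item For primaries with $h\geq\frac{c-1}{24}$, the solution of \eqref{ansatz} gives $\Delta S$ with a relative error of at most $1/c$. At large weight and inside the light-cone the exact growth is \eqref{intro2}.
\item The total EE obeys \eqref{subthermal} for heavy primaries and \eqref{quench} after a local excitation, in every such CFT.
\end{itemize}

Our lower bounds for primaries concern the holomorphic EE. The total EE can be much smaller, as it is in rational theories \cite{HNTW}, and we have not determined which theories saturate \eqref{subthermal} and \eqref{quench}. For $0<h<\frac{c-1}{24}$ we have proved only the upper bounds, since the periodic realization used in \eqref{lower} is then not unitary. It would also be interesting to extend \eqref{split} to several intervals.

\appendix
\section{Bounds on the Current}\label{smooth}
Here we show that local moments of $T$ control the correlators of $J$. Let $g$ be a real test function, supported where $J$ is defined and equal to one on an open set $U$. The quantum energy inequality of \cite{FH} reads $T(g^2)\geq-\frac c6\int g'^2$. Applying the displacements $J\to J\mp u$, with $u$ real and supported in $U$, we get
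\begin{equation}
\pm J(u)\leq T(g^2)+\frac12\int u^2+\frac c6\int g'^2\quad.
\end{equation}
Let $N=\frac1{2\pi}T(g^2)+C$, with $C$ chosen so that $N\geq1$. Since $[N,J(u)]=iJ(u')$, the field $J(u)$ and all its commutators with $N$ are bounded by $N$ as quadratic forms. Hence $N^rJ(u)N^{-r-1}$ is bounded for all $r$, by a constant that depends only on $g$ and on finitely many derivatives of $u$ \cite{RS}. All the correlators of $J$ in $U$ are therefore bounded by moments of $N$.

Next let $u_p=ue^{ipx}$ with $p>0$. On a vector $\Psi$ with finite moments of $N$,
\begin{equation}
(N+p)J(u_p)\Psi=J(u_p)N\Psi+iJ((u')_p)\Psi\quad.
\end{equation}
Iterating, $\|J(u_p)\Psi\|$ decreases faster than any power of $p$. Consider now $\vev{\no{J(u_{p_1})\cdots J(u_{p_n})}}$. By symmetry and complex conjugation we may assume that $p_n$ is positive and is the largest in absolute value. By Wick's theorem we can move $J(u_{p_n})$ out of the normal ordering to the right, at the price of vacuum contractions in which it acts on the vacuum. Every term then has a rapidly decreasing factor, and the other factors grow at most polynomially. The normal ordered correlators are thus smooth in $U$, with each derivative bounded in terms of finitely many moments of $N$.

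\section{Wave Packets}\label{packets}
Here we prove \eqref{count}. Fix a small $\nu>0$ and a smooth real function $\chi$, supported in $(0,1+\nu)$, with $\sum_{n\in\mathbb Z}\chi(s+n)^2=1$. Fill $\log\delta<\tau<-M$, starting from the right, with disjoint cells of length $(1+\nu)M$ and left endpoints $\tau_n$. Define
\begin{equation}
u_{nm}(\tau)=\frac{1}{\sqrt M}\,\chi\left(\frac{\tau-\tau_n}{M}\right)e^{ip_m\tau}\quad,\qquad p_m=\frac{2\pi m}{M}\quad,\qquad\nu\leq|p_m|\leq\frac1\nu\quad.
\end{equation}
The condition on $\chi$ makes these functions orthonormal. It also makes the matrix of $\hat p=-i\partial_\tau$ between them diagonal, with entries $p_m$. Hence
\begin{equation}
d^+_{nm}=\frac{J_+(u_{nm})}{\sqrt{2\pi p_m}}\quad,\qquad d^-_{nm}=\frac{J_-(\bar u_{nm})}{\sqrt{2\pi p_m}}\quad,\qquad p_m>0\quad,
\end{equation}
are finitely many independent oscillators belonging to $\V(I)$. If $\rho$ and $\sigma$ are their density matrices in $\varphi$ and $\omega_f$, then
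\begin{equation}\label{finite}
D_I(\varphi\|\omega_f)\geq-{\rm Tr}\,\rho\log\sigma-S(\rho)\quad.
\end{equation}

We first compute covariances. Let $V$ be the isometry with columns $u_{nm}$, and let $P$ be the diagonal matrix of the $p_m$. Then $\|\hat pV-VP\|=O(1/M)$, uniformly in the number of cells. Each kernel $C(p)$ in \eqref{tfd} is analytic for $|{\rm Im}\,p|<1$ and grows at most linearly. With a fixed contour around $[-1/\nu,1/\nu]$ inside this strip,
\begin{equation}
C(\hat p)V-VC(P)=\oint\frac{dz}{2\pi i}\,\frac{C(\hat p)-C(z)}{\hat p-z}\,(\hat pV-VP)\,\frac{1}{z-P}\quad,
\end{equation}
so $V^\dagger C(\hat p)V=C(P)+O(1/M)$ in operator norm. In $\omega_f$ the correlator between the two sides has operator norm $O(e^{-2M})$ on $\tau<-M$.

It follows that $\sigma$ is a centered Gaussian state whose covariance is within $O(1/M)$, in norm, of that of the product $\sigma_0$ of thermal states with occupation numbers $n_{p_m}$. These numbers are bounded away from zero and infinity. The quadratic form in $\log\sigma$ is then an analytic matrix function of the covariance, and its constant term is the trace of such a function. Since the second moments of $\rho$ are bounded, replacing $\sigma$ by $\sigma_0$ in \eqref{finite} costs $O(1/M)$ per oscillator.

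By section \ref{cone}, in all cells except a number that does not depend on $\delta$, the first and second moments of each pair $d^\pm_{nm}$ in $\rho$ are within $O(1/M)$ of those of the pure thermofield double. Such a pair contributes $2s(p_m)+O(1/M)$ to $-{\rm Tr}\,\rho\log\sigma_0$. Its entropy is at most that of the Gaussian state with the same moments, which tends to zero as $M\to\infty$, uniformly in $m$. Subadditivity bounds $S(\rho)$ by the sum of these entropies, and the exceptional cells contribute $O(1)$ as $\delta\to0$. There are $\log(1/\delta)/(1+\nu)M+O(1)$ cells, and the frequencies are spaced by $2\pi/M$. Taking $\delta\to0$ and then $M\to\infty$, we find
\begin{equation}
\liminf_{\delta\to0}\frac{D_I(\varphi\|\omega_f)}{\log(1/\delta)}\geq\frac{2}{1+\nu}\int_\nu^{1/\nu}\frac{dp}{2\pi}\,s(p)\quad.
\end{equation}
Letting $\nu\to0$ and using $\int_0^\infty s(p)\,dp=\pi/6$ gives \eqref{count}.

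\end{document}
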